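\documentclass[11pt]{article}
\usepackage[top=1.3in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CR}{\mathcal{CR}}
\newcommand{\Tak}{\mathrm{Tak}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\UE}{\mathbf{UE}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Takahasi's theorem for completely regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
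\maketitle

\begin{abstract}
We characterize the completely regular semigroups in which every ascending
chain of subalgebras of bounded rank is stationary. It is not enough that the
maximal subgroups have this property, which answers a question of Branco, Gomes
and Silva, but it is enough for orthogroups and for cryptogroups. We then prove
that Takahasi's theorem holds in every free completely regular semigroup. Some
consequences for periodic points of endomorphisms are discussed.
\end{abstract}

\section{Introduction}

The following chain condition was found by Takahasi and, independently, by
Higman.

\begin{theorem}[\cite{Tak,Hig}]\label{taka}
In a free group, every ascending chain of subgroups of bounded finite rank is
stationary.
\end{theorem}

Kapovich and Myasnikov \cite{KM} gave a proof by Stallings foldings. Groups which
satisfy the conclusion were named \emph{Takahasi groups} by Ara\'ujo, Silva and
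Sykiotis \cite{ASS}. They include the virtually free groups \cite{ASS} and the
limit groups \cite{Shu}; for $3$-manifold groups, see \cite{BL}.

Branco, Gomes and Silva \cite{BGS} carried the notion over to semigroups. Let
$\CR$ be the variety of completely regular semigroups, where $a^{-1}$ denotes the
inverse of $a$ in the maximal subgroup $H_a$ and $a^0=aa^{-1}$. Throughout the
paper, $T\leq S$ means that $T$ is a subalgebra of $S$ for both operations,
$\gen{A}$ is the subalgebra generated by $A$, and the \emph{rank} of a subalgebra
is its least number of generators in this sense. We write $S\in\Tak(\CR)$ if every
ascending chain of subalgebras of $S$ of bounded rank is stationary.

\begin{theorem}[{\cite[Theorems 2.12 and 2.14]{BGS}}]\label{bgs}
Let $S$ be a completely simple semigroup or a Clifford semigroup. Then
$S\in\Tak(\CR)$ if and only if all the $\gH$-classes of $S$ are Takahasi groups.
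\end{theorem}

It is left open in \cite{BGS} whether this is true for all completely regular
semigroups. The difficulty pointed out there is that a finitely generated one can
have infinitely many $\gH$-classes, as the free object on two generators does. We
know of no later work on the question.

We settle it by means of a relative form of the chain condition. Given a subgroup
$K$ of a group $G$, we say that $G$ is \emph{Takahasi over $K$} if, for every $N$,
every ascending chain of subgroups of the form $\gen{K\cup C}$, with
$C\subseteq G$ and $|C|\leq N$, is stationary.

\begin{theorem}\label{main}
Let $S\in\CR$. Then $S\in\Tak(\CR)$ if and only if $H_e$ is Takahasi over
$U\cap H_e$ for every finitely generated $U\leq S$ and every idempotent $e\in U$.
\end{theorem}

It follows that Theorem~\ref{bgs} holds for all orthogroups and all cryptogroups
(Theorem~\ref{positive}). It fails in general, already for a $2$-generated
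semigroup whose $\gH$-classes are free groups of rank at most $2$
(Example~\ref{counter}). We also determine for which classes of maximal subgroups
the question has a positive answer (Theorem~\ref{class}).

The counterexample shows that freeness of the maximal subgroups does not decide
the case of the free objects. Nevertheless, the exact analogue of
Theorem~\ref{taka} is true.

\begin{theorem}\label{free}
Every free completely regular semigroup belongs to $\Tak(\CR)$.
\end{theorem}

Section~\ref{sec:cr} contains the proof of Theorem~\ref{main} and its
consequences. Theorem~\ref{free} is proved in Section~\ref{sec:free}. In
Section~\ref{sec:per} we extend the results of \cite{BGS} on periodic points to
cryptogroups, and show that they extend neither to orthogroups nor to free
completely regular semigroups. We assume familiarity with Green's relations and
with coverings and foldings of graphs, for which we refer to \cite{PR} and
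\cite{Sta}.

\section{Takahasi completely regular semigroups}\label{sec:cr}

Let $S\in\CR$. The following facts are standard \cite{PR}. The relation $\gJ$ is a
semilattice congruence with completely simple classes, and Green's relations on a
subalgebra are the restrictions of those on $S$. If $a\geq_\gJ b$, then
$ba\mathrel\gR b$ and $ab\mathrel\gL b$. In particular, $eae\in H_e$ whenever
$a\geq_\gJ e=e^2$. A subalgebra $\gen A$ meets at most $2^{|A|}-1$ $\gJ$-classes,
and its elements $\geq_\gJ e$, if there are any, form the subalgebra generated by
$\{a\in A: a\geq_\gJ e\}$.

\begin{lemma}\label{adjoin}
Let $U\leq S$, let $e\in U$ be an idempotent and let $K$ be a subgroup of $H_e$
containing $U\cap H_e$. Then $\gen{U\cup K}\cap H_e=K$.
\end{lemma}

\begin{proof}
We may assume that $u\geq_\gJ e$ for every $u\in U$, so that $eUe\subseteq K$.
The set $M=U\cup UKU$ is then a subsemigroup containing $K=eKe$. Given $u,v\in U$,
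the product $k*k'=k(evue)k'$ makes $K$ a group, and $k\mapsto ukv$ is a
homomorphism from this group to $S$. Hence $uKv$ is a subgroup of $S$. Thus $M$ is
a union of groups, and $M=\gen{U\cup K}$. Finally, if $ukv\in H_e$ with $k\in K$,
then $ukv=(eue)k(eve)\in K$.
\end{proof}

The next lemma allows us to deal with infinitely many $\gH$-classes.

\begin{lemma}\label{acts}
Let $M$ be a completely regular monoid with finitely many $\gJ$-classes, acting on
the left on a set $I$. Let $I_1\subseteq I_2\subseteq\dotsb$ be $M$-invariant
subsets of $I$ such that $I_n=I_1\cup MB_n$ with $|B_n|\leq N$ for every $n$. Then
the chain is stationary.
\end{lemma}

\begin{proof}
The stabilizer of $i\in I$ is a submonoid of $M$, so there is a least $\gJ$-class
$\delta(i)$ which meets it. We claim that
\begin{equation}\label{depth}
\text{if $i\in Mj$, then $\delta(i)\leq\delta(j)$, and equality implies $Mi=Mj$.}
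\end{equation}
Write $i=uj$ and take $f\in\delta(j)$ with $fj=j$. Then $i=ufj$ is fixed by
$(uf)^0$, so $\delta(i)\leq J_{uf}\leq\delta(j)$. If equality holds, then
$uf\mathrel\gL f$, say $f=vuf$, and so $j=vi$. This proves \eqref{depth}.

Suppose that the chain is not stationary. Let $J$ be a $\gJ$-class which is maximal
such that the chain of sets $I_n^J=\{i\in I_n:\delta(i)=J\}$ is not stationary.
After discarding finitely many terms, we have $I_n^{J'}=I_1^{J'}$ for all $n$ and
all $J'>J$. Let $i\in I_n^J\setminus I_1$. Then $i\in Mb$ for some
$b\in B_n\setminus I_1$. By \eqref{depth} we get first $\delta(b)=J$, and then
$Mi=Mb$. Hence the sets $\{Mi: i\in I_n^J\setminus I_1\}$ have at most $N$
elements. They increase with $n$, so they are eventually constant. Since each $I_n$
is invariant, $I_n^J$ is eventually constant too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
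Assume that $S\in\Tak(\CR)$. Let $U$ and $e$ be as in the statement, and let
$K_n=\gen{(U\cap H_e)\cup C_n}$ be an ascending chain of subgroups of $H_e$ with
$|C_n|\leq N$. The subalgebras $\gen{U\cup K_n}=\gen{U\cup C_n}$ form an ascending
chain of bounded rank, which must be stationary. By Lemma~\ref{adjoin}, so is the
chain $(K_n)$.

Conversely, assume the condition, and suppose that $T_1\leq T_2\leq\dotsb\leq S$ is
a nonstationary chain of subalgebras of rank at most $N$. Its union meets at most
$2^N-1$ $\gJ$-classes, so there is a maximal $\gJ$-class $D$ such that the chain
$(T_n\cap D)$ is not stationary. Discard the terms which miss $D$, and keep in each
$T_n$ only the elements which lie in $D$ or $\gJ$-above it. The ranks remain at
most $N$. After discarding finitely many further terms, $T_n\setminus D$ does not
depend on $n$. Therefore
\begin{equation}\label{rel}
T_n=\gen{T_1\cup B_n}\quad\text{for some $B_n\subseteq D$ with $|B_n|\leq N$,}
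\end{equation}
and this remains true if more initial terms are discarded.

The monoid $T_1^1$ acts on the left on the set of $\gR$-classes of $D$. By
\eqref{rel} and induction on terms, each element of $T_n$ either lies in $T_1$ or
is $\gR$-related to some $ub$ with $u\in T_1^1$ and $b\in B_n$. So Lemma~\ref{acts}
applies to the sets of $\gR$-classes of $D$ met by the $T_n$, and its dual applies
to the $\gL$-classes. We may thus assume that every $\gR$-class and every
$\gL$-class of $D$ which meets some $T_n$ meets $U=T_1$.

Fix an idempotent $e\in U\cap D$ and put $K_n=T_n\cap H_e$. Given $b\in B_n$, choose
$r\in U\cap R_b\cap L_e$ and $l\in U\cap R_e\cap L_b$. By Green's Lemma, $b=rkl$ for
some $k\in H_e$, and $k=(er)^{-1}(ebe)(le)^{-1}\in K_n$. Hence
$T_n=\gen{U\cup C_n}$ with $C_n\subseteq K_n$ and $|C_n|\leq N$. Now
Lemma~\ref{adjoin} gives $K_n=\gen{(U\cap H_e)\cup C_n}$. By hypothesis the chain
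$(K_n)$ is stationary. Then so is the chain $T_n=\gen{U\cup K_n}$, a contradiction.
\end{proof}

A completely regular semigroup is an \emph{orthogroup} if its idempotents form a
subsemigroup, and a \emph{cryptogroup} if $\gH$ is a congruence. Completely simple
semigroups and Clifford semigroups are cryptogroups, so the next result contains
Theorem~\ref{bgs}.

\begin{theorem}\label{positive}
Let $S\in\CR$. Suppose that each $\gJ$-class of each finitely generated subalgebra
of $S$ is an orthogroup, or has finitely many $\gL$-classes, or has finitely many
$\gR$-classes. Then $S\in\Tak(\CR)$ if and only if all the $\gH$-classes of $S$ are
Takahasi groups. In particular, this equivalence holds for all orthogroups and all
cryptogroups.
\end{theorem}

\begin{proof}
The direct implication is clear. A Takahasi group is Takahasi over each of its
finitely generated subgroups. So for the converse it is enough, by
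Theorem~\ref{main}, to show that $U\cap H_e$ is finitely generated whenever
$U=\gen A$ with $A$ finite and $e=e^2\in U$. We may assume that the $\gJ$-class $D$
of $e$ in $U$ is the minimum ideal of $U$.

If $D$ is an orthogroup, then it is a rectangular group, and $xey=xy$ for all
$x,y\in D$. Hence $u\mapsto eue$ is a homomorphism of $U$ onto $U\cap H_e$.

If $D$ has finitely many $\gL$-classes, we use Schreier generators, as in
\cite{Rus}. In each $\gL$-class $\lambda$ of $D$ choose $r_\lambda\mathrel\gR e$,
taking $e$ in its own class. For $u\in U$, define $k(\lambda,u)\in U\cap H_e$ by
$r_\lambda u=k(\lambda,u)r_{\lambda u}$. Then
\[
k(\lambda,uv)=k(\lambda,u)k(\lambda u,v),\qquad
k(\lambda,u^{-1})=k(\lambda,u)\,k(\lambda u^{-1},u^2)^{-1},
\]
and $k(L_e,u)=u$ for $u\in U\cap H_e$. So the finitely many elements
$k(\lambda,a)$ with $a\in A$ generate $U\cap H_e$. The third case is dual.

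Finally, if $S$ is a cryptogroup, then $U/\gH$ is a finitely generated band, which
is finite by \cite{GR}.
\end{proof}

We show next that every countable subgroup can play the role of $U\cap H_e$. Let
$G$ be a group and let $p:\ZZ\to G$ satisfy $p(0)=1$. Let $S(G,p)$ be the disjoint
union of an infinite cyclic group $\gen z$ and the set $\ZZ\times G\times\ZZ$, with
\[
(i,g,j)(i',g',j')=(i,\,g\,p(j+i')\,g',\,j'),\qquad
z^m(i,g,j)z^n=(i+m,\,g,\,j+n),
\]
where $z^0$ is the identity. The product is associative, since the sandwich entry
depends only on $j+i'$. Thus $S(G,p)$ is completely regular, it has two
$\gJ$-classes, and its $\gH$-classes are isomorphic to $\ZZ$ or to $G$. Put
$e=(0,1,0)$ and identify $g\in G$ with $(0,g,0)\in H_e$. Then $ez^ne=p(n)$. Hence,
if $p(2\ZZ)=K$ is a subgroup of $G$, we have
\begin{equation}\label{realize}
\gen{z^2,e}=\gen{z^2}\cup(2\ZZ\times K\times2\ZZ)
\qquad\text{and}\qquad \gen{z^2,e}\cap H_e=K.
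\end{equation}

\begin{theorem}\label{class}
Let $\mathcal K$ be a class of groups which contains $\ZZ$ and is closed under
isomorphism. The following conditions are equivalent:
\begin{itemize}
\item[(i)] every $S\in\CR$ with all its $\gH$-classes in $\mathcal K$ belongs to
$\Tak(\CR)$;
\item[(ii)] every group in $\mathcal K$ is Takahasi over each of its subgroups.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, (ii) implies (i). Suppose that $G\in\mathcal K$ has a
strictly ascending chain of subgroups $\gen{K\cup C_n}$ with $|C_n|\leq N$. There
is a countable $K'\leq K$ such that $C_n\subseteq\gen{K'\cup C_{n+1}}$ for all $n$,
and the chain $\gen{K'\cup C_n}$ is again strictly ascending. Choose $p$ with
$p(0)=1$ and $p(2\ZZ)=K'$. By \eqref{realize} and Theorem~\ref{main},
$S(G,p)\notin\Tak(\CR)$.
\end{proof}

Condition (ii) is obvious for groups with the maximal condition on subgroups.
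Hence:

\begin{corollary}
Every completely regular semigroup with virtually polycyclic $\gH$-classes belongs
to $\Tak(\CR)$.
\end{corollary}

For free groups, however, condition (ii) fails.

\begin{example}\label{counter}
Let $G$ be the free group on $\{a,b\}$. Let it act on the right on $\mathbb Q$,
with $a$ acting as $q\mapsto q+1$ and $b$ as $q\mapsto2q$, and let $K$ be the kernel
of the action. The element $g_n=b^nab^{-n}$ acts as the translation by $2^{-n}$, so
the subgroups $\gen{K\cup\{g_n\}}$ form a strictly ascending chain. Choose $p$ with
$p(0)=1$, $p(2\ZZ)=K$ and $p(\ZZ)=G$. Then $S(G,p)$ is generated by $z$ and $e$, and
its $\gH$-classes are free groups of rank $1$ or $2$, hence Takahasi groups. Since
$g_n^0=e$, it follows from \eqref{realize} and Lemma~\ref{adjoin} that
\[
\gen{z^2,g_1}<\gen{z^2,g_2}<\gen{z^2,g_3}<\dotsb
\]
Therefore $S(G,p)\notin\Tak(\CR)$.
\end{example}

This example has two generators, two $\gJ$-classes and a chain of rank two. None
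of these numbers can be lowered, because monogenic completely regular semigroups
are cyclic groups and because of Theorem~\ref{bgs}.

\section{Free completely regular semigroups}\label{sec:free}

To prove Theorem~\ref{free} we represent each group $U\cap H_e$ by a graph, in the
manner of Stallings. The graph is usually infinite, but we show that it has so many
symmetries that it behaves like a finite one.

We start with the group-theoretic step. A group acting on a set $\Omega$ is
\emph{oligomorphic} \cite{Cam} if it has finitely many orbits on $\Omega^k$ for
every $k$. We call it \emph{ample} if, in addition, all its elements have finite
order. In an ample group, the pointwise stabilizer of a finite set is ample. The
next proof builds on the folding proof of Theorem~\ref{taka} in \cite{KM}, and on
Puder's idea of measuring a quotient of a Stallings graph by the number of pairs of
vertices which have to be identified \cite{Pud}.

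\begin{lemma}\label{fold}
Let $f:\Delta\to\Gamma$ be a morphism of connected pointed graphs, and let $K$ be
the image of $\pi_1(\Delta)$ in $G=\pi_1(\Gamma)$. Suppose that a group $\Sigma$
acts on both graphs, fixing the base points and commuting with $f$, and is ample on
the vertices of $\Delta$. Then $G$ is Takahasi over $K$.
\end{lemma}

\begin{proof}
For $K\leq J\leq G$, let $\Gamma_J$ be the pointed covering of $\Gamma$ with group
$J$, and let $\Delta_J\subseteq\Gamma_J$ be the image of the lift of $f$. Then
$\overline J=\pi_1(\Delta_J)$ is a free factor of $J$. Let $\Pi$ be a set of pairs
of vertices of $\Delta$, the two vertices of each pair having the same image under
$f$. Let $K_\Pi$ be the image in $G$ of the fundamental group of the graph obtained
from $\Delta$ by identifying these pairs. Then $K_\Pi\leq J$ if and only if each
pair is identified in $\Gamma_J$, and so $\overline{K_\Pi}=K_\Pi$. We claim that
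\begin{equation}\label{pairs}
\text{if $J=\gen{K\cup C}$ with $|C|\leq N$, then $\overline J=K_\Pi$ for some $\Pi$
with $|\Pi|\leq N$.}
\end{equation}

Consider the following data: a set $\Pi$ with $K_\Pi\leq J$; a connected graph
$\Theta$ obtained from $\Delta_{K_\Pi}$ by adding finitely many new edges and new
vertices, say $\varepsilon$ and $\nu$, with $|\Pi|+\varepsilon-\nu\leq N$; and an
extension $\Theta\to\Gamma_J$ of the natural map $\Delta_{K_\Pi}\to\Gamma_J$ which
is onto on fundamental groups. Such data exist: take $\Pi=\emptyset$ and attach a
closed path for each nontrivial element of $C$. Choose them with $\varepsilon$
minimal.

Suppose that two distinct oriented edges of $\Theta$ have the same origin and the
same image. At least one of them is new. We fold them, which lowers $\varepsilon$ by
$1$. If their termini coincide, or if one terminus is new, then $\Delta_{K_\Pi}$ is
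unaffected and $\nu$ drops by at most $1$. Otherwise the termini are distinct
vertices of $\Delta_{K_\Pi}$ with the same image in $\Gamma_J$. In that case we add
to $\Pi$ a pair of their preimages in $\Delta$, obtaining $\Pi'$, and we also
collapse $\Delta_{K_\Pi}$ onto its quotient $\Delta_{K_{\Pi'}}$; now $\nu$ is
unchanged. In both cases the map to $\Gamma_J$ factors through the resulting graph,
so it is still onto on fundamental groups. This contradicts the minimality of
$\varepsilon$.

Thus $\Theta\to\Gamma_J$ is locally injective and onto on fundamental groups, and
therefore injective. It follows that $\Delta_{K_\Pi}=\Delta_J$, and
$\overline J=K_\Pi$. Since $\Theta$ is connected, $\varepsilon\geq\nu$, and so
$|\Pi|\leq N$. This proves \eqref{pairs}.

Now let $J_n=\gen{K\cup C_n}$ be an ascending chain with $|C_n|\leq N$, and let $J$
be its union. The groups $\overline{J_n}$ form an ascending chain too. Its union is
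$\overline J$, because two vertices of $\Delta$ identified in $\Gamma_J$ are
identified in some $\Gamma_{J_n}$. The group $\Sigma$ acts on $G$, with
$K_\Pi\sigma=K_{\Pi\sigma}$. By \eqref{pairs}, the $\overline{J_n}$ lie in finitely
many $\Sigma$-orbits. An element of finite order cannot map a subgroup onto a
strictly larger one. Hence $\overline{J_n}=\overline J$ for all large $n$.

Write $J=\overline J*J'$. The free group $J'$ is the quotient of $J$ by the normal
closure of $\overline J$, so it is an ascending union of $N$-generated subgroups.
Abelianizing, we see that $J'$ has rank at most $N$. For large $n$, the group $J_n$
therefore contains both $\overline J$ and $J'$, and $J_n=J$.
\end{proof}

\medskip

We now describe the free objects. Let $X$ be a finite set and let $F$ be the free
completely regular semigroup on $X$, with an identity $1$ adjoined. The
\emph{content} $c(w)$ is the set of letters occurring in $w\in F$. For
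$Y\subseteq X$, put
\[
F_Y=\{w\in F:c(w)\subseteq Y\},\qquad D_Y=\{w\in F:c(w)=Y\}.
\]
Then $F_Y\setminus\{1\}$ is free on $Y$, and the sets $D_Y$ are the $\gJ$-classes of
$F$.

For $x\in c(w)$, the part $w^x$ of $w$ before the first $x$ is defined on terms by
$x^x=1$, $(u^{-1})^x=u^x$, and $(uv)^x=u^x$ or $uv^x$ according as $x\in c(u)$ or
not. This depends only on $w$. Indeed, adjoin to $F_{X\setminus\{x\}}$ a left zero
$\overline u$ for each of its elements $u$, with $u\overline v=\overline{uv}$. The
result is completely regular, and the homomorphism which sends $x$ to $\overline1$
and fixes the other letters sends $w$ to $\overline{w^x}$.

The \emph{head} of $w\neq1$ is $h(w)=w^xx$, where $x$ is the last letter to make its
first appearance in $w$. The \emph{tail} $t(w)$ is defined dually, and
$h(1)=t(1)=1$. For $Y\neq\emptyset$, the following facts and their duals follow by
induction on terms.
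\begin{itemize}
\item[(H1)] The heads in $D_Y$ are the elements $vx$ with $x\in Y$ and
$c(v)=Y\setminus\{x\}$, and $vx$ determines $v$ and $x$. Moreover, $h(w)$ is the
only head $\gR$-related to $w$.
\item[(H2)] If $x\notin c(v)$, then $h(xv)=xh(v)$.
\item[(H3)] If $w\in D_Y$ and $u\in F_Y\setminus D_Y$, then the first letter of
$t(wu)$ is not in $c(u)$.
\end{itemize}

Fix $Y\neq\emptyset$. An element of $D_Y$ which is both a head and a tail is called
a \emph{window}. By (H2), the head of a tail and the tail of a head are windows. If
$w,w'\in D_Y$ and $t(w)=h(w')=W$, put $w\circ w'=wW^{-1}w'$. This partial product is
associative, $w\circ w'$ has head $h(w)$ and tail $t(w')$, and
\begin{equation}\label{glue}
w\circ(Wr)=wr\qquad(r\in F_Y).
\end{equation}
Let $\G_Y$ be the set of elements of $D_Y$ whose head and tail are windows. Since
$D_Y$ is completely simple, Green's Lemma shows that $(\G_Y,\circ)$ is a groupoid
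whose identities are the windows, and that each $w\in D_Y$ has a unique
factorization
\begin{equation}\label{coord}
w=h(w)\circ g\circ t(w)\qquad\text{with }g\in\G_Y.
\end{equation}

Each tail $xv\in D_Y$ gives an element $xvx\in\G_Y$, with head $xh(v)$ and tail
$t(v)x$, which we call a \emph{link}. Let $\Gamma_Y$ be the graph whose vertices are
the windows, with one edge $xvx$ from $xh(v)$ to $t(v)x$ for each tail $xv$.

The monoid $F_Y$ acts on the set $\Lambda$ of tails in $D_Y$ by
$\lambda\cdot u=t(\lambda u)$. Define $[\lambda,u]\in\G_Y$ by
$\lambda u=[\lambda,u]\circ(\lambda\cdot u)$. Then
\begin{equation}\label{cocycle}
[\lambda,uu']=[\lambda,u]\circ[\lambda\cdot u,u'].
\end{equation}
If $\lambda=xv$, then $[\lambda,x]=xvx$, while for $x\notin c(u)$ we have
$\lambda\cdot u=\lambda u$ and $[\lambda,u]$ is an identity.

The following proposition is a reformulation of the solution of the word problem
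for $F$ by Ka\v{d}ourek and Pol\'ak \cite{KP}; see also \cite{Cli,Ger,Tro}. We
include a proof of the form that we need.

\begin{proposition}\label{groupoid}
The natural functor from the fundamental groupoid of $\Gamma_Y$ to $\G_Y$ is an
isomorphism.
\end{proposition}

\begin{proof}
By \eqref{cocycle} we have
$[\lambda,u]=[\lambda,u^{-1}]\circ[\lambda\cdot u^{-1},u^2]$. So, by induction on
terms, each $[\lambda,u]$ lies in the subgroupoid generated by the links. Every
$g\in\G_Y$ has the form $Wr=[W,r]$ with $W=h(g)$. Hence the functor is onto.

Let $G$ be the free group on the set $\Lambda$. Consider the wreath product
consisting of all pairs $(f,u)$ with $f:\Lambda\to G$ and $u\in F_Y$, where
$(f,u)(f',u')=(\lambda\mapsto f(\lambda)f'(\lambda\cdot u),\,uu')$. It is completely
regular. Indeed, given $(f,u)$, put $e=u^0$ and
$f_0(\lambda)=f(\lambda)f(\lambda\cdot e)^{-1}$, so that $f_0$ is trivial on
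$\Lambda\cdot e$. The pairs $(\lambda\mapsto f_0(\lambda)f_1(\lambda\cdot e),\,u')$,
with $f_1:\Lambda\cdot e\to G$ and $u'\in H_e$, then form a copy of the wreath
product of $G$ by the group $H_e$ acting on $\Lambda\cdot e$, and this group
contains $(f,u)$.

By freeness there is thus a map $\kappa:\Lambda\times F_Y\to G$ such that
$\kappa(\lambda,uu')=\kappa(\lambda,u)\kappa(\lambda\cdot u,u')$ and such that, for
a letter $y$, the value $\kappa(\lambda,y)$ is the generator $\lambda$ if $\lambda$
begins with $y$, and is $1$ otherwise. By induction on terms, $\kappa(\lambda,u)=1$
if the first letter of $\lambda$ is not in $c(u)$.

For $g=Wr\in\G_Y$ with $W=h(g)$, put $g\theta=\kappa(W,r)$. This equals
$\kappa(W,W)^{-1}\kappa(W,g)$, so it does not depend on $r$. By \eqref{glue},
$\theta$ is a functor from $\G_Y$ to $G$. A link can be written $xvx=Wrx$ with
$Wr=xv$ and $x\notin c(r)$, so $(xvx)\theta$ is the generator $xv$. Hence no
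nonempty reduced path in $\Gamma_Y$ represents an identity of $\G_Y$.
\end{proof}

\medskip

Next we introduce the symmetries. Let $F^{[m]}=\{w\in F:|c(w)|\leq m\}$. A
\emph{symmetry of level $m$} is a permutation $\sigma$ of $F^{[m]}$ which preserves
content, commutes with $h$ and $t$, and satisfies
\[
(vx)\sigma=(v\sigma)x,\qquad (xv)\sigma=x(v\sigma)
\qquad\text{whenever }v\in F^{[m-1]}\text{ and }x\in X\setminus c(v).
\]
It is not required to be a homomorphism.

A symmetry $\sigma$ of level $m-1$ extends canonically to level $m$. For $|Y|=m$,
let it act on the heads, tails and links of $D_Y$ by
\[
vx\mapsto(v\sigma)x,\qquad xv\mapsto x(v\sigma),\qquad xvx\mapsto x(v\sigma)x.
\]
The first two rules agree on windows: for $m\geq 2$ these have the form $xuy$, and
both rules give $x(u\sigma)y$. By (H2) the rules commute with $h$ and $t$. So we get
an automorphism of $\Gamma_Y$ and, by Proposition~\ref{groupoid}, an automorphism of
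$\G_Y$. Applying $\sigma$ to the three factors in \eqref{coord}, we get a
permutation of $D_Y$ which respects $\circ$. Doing this for all $Y$ of size $m$
embeds the group of symmetries of level $m-1$ in that of level $m$.

To describe subalgebras we use automata with an inversion rule. An
\emph{automaton} $\A$ is a finite directed graph with edges labelled by elements of
$F$; its vertices are called \emph{states}. For states $p,q$, let $L(p,q)$ be the
smallest subsets of $F$ such that $1\in L(p,p)$, the label of each edge from $p$ to
$q$ is in $L(p,q)$, and
\[
L(p,q)L(q,q')\subseteq L(p,q'),\qquad u\in L(p,p)\ \Rightarrow\ u^{-1}\in L(p,p).
\]
We call such sets \emph{rational}, and for a rational set $L$ we put
\[
L^\sharp=\{w\in F: w\in h(w)L\}.
\]

Deleting the edges with labels outside $F_Y$ replaces each $L(p,q)$ by
$L(p,q)\cap F_Y$. We can also \emph{subdivide} an edge $(p,ab,q)$ into $(p,a,s)$ and
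$(s,b,q)$, where $s$ is a new state. This does not change the sets $L(p',q')$ for
old states $p',q'$, and it gives
\begin{equation}\label{subdiv}
L(p',s)=L(p',p)a,\qquad L(s,q')=bL(q,q'),\qquad L(s,s)=\{1\}\cup bL(q,p)a.
\end{equation}
Indeed, these sets are clearly closed under the product rule. They are closed under
the inversion rule because of the identity $(uv)^{-1}=u(vu)^{-2}v$, which holds
since its right side is $\gH$-related to $uv$ and has product $(uv)^2$ with
$(uv)^3$.

Let $\A$ be an automaton and let $|Y|=m\geq1$. We construct a directed graph
$\Delta=\Delta(\A,Y)$. First delete the edges with labels outside $F_Y$. Taking
heads repeatedly, we can write each remaining label as
\[
a=x_1a_1x_2a_2\dotsm x_ka_k,\qquad a_j\in F_{\{x_1,\dotsc,x_j\}},
\]
where $x_1,\dotsc,x_k$ are the distinct letters of $a$. If $k=m$, we refine the last
factor as follows. Write $a=h(a)\circ g_a\circ t(a)$ as in \eqref{coord}, and put
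$W_a=t(h(a))$. Then $g_a=W_ab_a$ for some $b_a\in F_Y$. By (H2), $t(a)=t(g_a)r_a$ for
some $r_a\in F_Y$ which omits the first letter of $t(g_a)$. By \eqref{glue} we may
take $x_1a_1\dotsm x_m=h(a)$ and $a_m=b_ar_a$. Let $\B$ be the automaton obtained by
subdividing the edges according to these factorizations, leaving alone the edges
labelled by $1$ or by a letter. Until the end of Lemma~\ref{invariant}, the sets
$L(s,s')$ refer to $\B$.

The vertices of $\Delta$ are the pairs $(W,s)$, where $W$ is a window of $D_Y$ and
$s$ is a state of $\B$. Given a tail $xv\in D_Y$ and a state $p$ of $\B$, we say that
\[
(W,s)\ \text{\emph{supports}}\ (xv,p)\qquad\text{if}\qquad
W=xh(v)\ \text{ and }\ v\in L(s,p)^\sharp.
\]
In this case $xv\in WL(s,p)$. Every vertex supports itself. The edges of $\Delta$
are labelled by elements of $\G_Y$, and are of two kinds.
\begin{itemize}
\item[(E1)] If $(p,x,q)$ is an edge of $\B$ labelled by a letter and $P$ supports
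$(xv,p)$, there is an edge from $P$ to $(t(v)x,q)$ labelled by the link $xvx$.
\item[(E2)] For each edge $(p,b_a,q)$ of $\B$ created above, there is an edge from
$(W_a,p)$ to $(t(g_a),q)$ labelled by $g_a$.
\end{itemize}

A walk in $\Delta$ may traverse edges in either direction, and its label is computed
in $\G_Y$. It is \emph{admissible} if every edge which it traverses backwards lies on
a directed cycle. An admissible walk can be replaced by a directed walk with the same
ends. Hence all the edges of a closed admissible walk lie on directed cycles. So the
closed admissible walks at a vertex are precisely the closed walks at that vertex in
its strongly connected component, and their reverses are admissible.

\begin{lemma}\label{walks}
\begin{itemize}
\item[(i)] The label of an admissible walk from $(W,s)$ to $(W',s')$ lies in
$WL(s,s')$.
\item[(ii)] Let $p,q$ be states of $\A$, let $u\in L(p,q)$ and let $P$ support
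$(\lambda,p)$. Then there is an admissible walk with label $[\lambda,u]$ from $P$ to
a vertex which supports $(\lambda\cdot u,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The assertion holds for empty walks and for edges traversed forwards, and by
\eqref{glue} it is preserved by concatenation. It remains to consider an edge on a
directed cycle, traversed backwards. Its label is that of the rest of the cycle
followed by the inverse of the whole cycle. So let $g=Wr$ be the label of a directed
cycle at $(W,s)$, with $r\in L(s,s)$. Since $Wr\mathrel\gL W$, we have $W=wWr$ for
some $w\in F_Y$. Hence $Wr^0=W$, and $Wr^{-1}=wW$ has tail $W$. By \eqref{glue},
$(Wr^{-1})\circ g=W$. Thus the inverse of $g$ in $\G_Y$ is $Wr^{-1}\in WL(s,s)$.

(ii) Let $\lambda=xv$. The conclusion holds, for arbitrary states of $\B$, in two
basic cases:
\begin{itemize}
\item[(a)] if $x\notin c(u)$, then $h(vu)=h(v)$, so $P$ itself supports
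$(\lambda\cdot u,q)$ and the empty walk will do;
\item[(b)] if $u=x$ labels an edge from $p$ to $q$, then an edge (E1) will do.
\end{itemize}
We now use induction on the construction of $u$ in $\A$, for all $\lambda$ and $P$
at once. The case $u=1$ is trivial, and products are handled by \eqref{cocycle}.

Let $u=a$ be the label of an edge of $\A$. We read the corresponding edges of $\B$
one at a time. Each letter falls under (a) or (b). By (H3), each $a_j$ with $j<m$
falls under (a). Suppose that the factors $b_a$ and $r_a$ are present. By (H3), the
current tail begins with $x_m$ just before $x_m$ is read. So that step is of type
(b), and it ends at the source of the edge (E2) associated with $b_a$. We follow this
edge, whose label is $g_a=[W_a,b_a]$. Then $r_a$ falls under (a).

Finally, let $u=r^{-1}$, where $r\in L(p,p)$ and the assertion holds for $r$. If
$c(r)\neq Y$, write $u=rr^{-2}$. After reading $r$, the factor $r^{-2}$ falls under
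(a), by (H3).

If $c(r)=Y$, put $\mu=t(r)$ and $\gamma=[\mu,r]$. Then
$\lambda\cdot r=\lambda\cdot u=\mu\cdot r=\mu$, and
$[\lambda,u]=[\lambda,r]\circ\gamma^{-2}$ by \eqref{cocycle}, powers of $\gamma$ being
taken in $\G_Y$. The induction hypothesis gives vertices $P_1,P_2,\dotsc$, all
supporting $(\mu,p)$, an admissible walk from $P$ to $P_1$ with label $[\lambda,r]$,
and admissible walks from each $P_j$ to $P_{j+1}$ with label $\gamma$. Only finitely
many vertices support $(\mu,p)$, so $P_j=P_{j+d}$ for some $j,d\geq1$. We thus have a
closed admissible walk at $P_j$ with label $\gamma^d$, and its reverse is admissible.
Go from $P$ to $P_j$, run through this reverse $l$ times, where $ld\geq j+1$, and then
proceed to $P_{ld-1}$. The label is
$[\lambda,r]\circ\gamma^{(j-1)-ld+(ld-1-j)}=[\lambda,u]$, as required.
\end{proof}

For each edge (E2), fix a nonempty path in $\Gamma_Y$, not necessarily reduced,
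which represents its label. Call a symmetry $\sigma$ of level $m-1$ \emph{adapted} to
$(\A,Y)$ if it preserves $L(s,s')^\sharp\cap F^{[m-1]}$ for all states $s,s'$ of
$\B$, and fixes these finitely many paths. The second requirement amounts to fixing
finitely many elements of $F^{[m-1]}$.

\begin{lemma}\label{invariant}
If $\sigma$ is adapted to $(\A,Y)$, then $(W,s)\mapsto(W\sigma,s)$ defines an
automorphism of $\Delta$ which acts on labels as $\sigma$. Moreover, $\sigma$
preserves $L(p,q)^\sharp\cap D_Y$ for all states $p,q$ of $\A$.
\end{lemma}

\begin{proof}
The vertex $(W,s)$ supports $(\lambda,p)$ if and only if $(W\sigma,s)$ supports
$(\lambda\sigma,p)$. So $\sigma$ permutes the edges (E1), and it fixes the edges (E2).

Let $L=L(p,q)$ and let $W$ be a window. By Lemma~\ref{walks} and \eqref{glue}, $WL$
is the set of all $g\circ\lambda$ such that $g$ labels an admissible walk from $(W,p)$
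to a vertex supporting $(\lambda,q)$. Hence $(WL)\sigma=(W\sigma)L$.

Now let $w\in D_Y$ and $W=t(h(w))$. By \eqref{coord}, there is a unique $w'$ with head
$W$ such that $w=h(w)\circ w'$. By \eqref{glue}, $w\in L^\sharp$ if and only if
$w'\in WL$. Since $w\sigma=h(w\sigma)\circ(w'\sigma)$, the result follows.
\end{proof}

\begin{proposition}\label{ample}
For every $m\geq0$ and every finite family $\mathcal F$ of rational sets, there is an
ample group of symmetries of level $m$ which preserves $L^\sharp\cap F^{[m]}$ for all
$L\in\mathcal F$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\geq1$. Taking a disjoint
union, we may assume that all the members of $\mathcal F$ come from one automaton $\A$.
Apply the induction hypothesis to $\mathcal F$ together with the rational sets of all
the automata $\B$ associated with the pairs $(\A,Y)$, where $|Y|=m$, and then pass to
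the stabilizer of a finite set. We obtain an ample group $\Sigma'$ of symmetries of
level $m-1$ which are adapted to all these pairs. Extend $\Sigma'$ canonically to level
$m$. By its choice and by Lemma~\ref{invariant}, it preserves $L^\sharp\cap F^{[m]}$ for
all $L\in\mathcal F$.

Consider the elements with content of size $m$ which are neither heads nor tails. Call
two of them equivalent if they have the same head, have the same tail, and lie in the
same sets $L^\sharp$ with $L\in\mathcal F$. Let $\Phi$ be the group of finitely supported
permutations of $F^{[m]}$ which preserve each equivalence class and fix all other
elements. These are symmetries of level $m$, and they preserve the sets $L^\sharp$.
Since $\Sigma'$ permutes the classes, it normalizes $\Phi$. All the elements of $\Phi$
and of $\Sigma'$ have finite order, so the same is true in the group
$\Sigma=\Phi\Sigma'$.

It remains to count the orbits of $\Sigma$ on $k$-tuples. For a tuple
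$(w_1,\dotsc,w_k)$, record which entries are equal, which are heads and which are tails,
their contents, and which sets $L^\sharp$ contain them. If $|c(w_j)|=m$, write
$h(w_j)=v_jx_j$ and $t(w_j)=y_jv_j'$, and record also the letters $x_j$ and $y_j$.
Otherwise put $v_j=v_j'=w_j$. Finally, record the $\Sigma'$-orbit of the tuple
$(v_1,v_1',\dotsc,v_k,v_k')$ of elements of $F^{[m-1]}$. There are finitely many possible
records.

Suppose that two tuples have the same record. After applying an element of $\Sigma'$ to
one of them, the $v_j$ and $v'_j$ agree, so corresponding entries are equal or
equivalent. As the same entries coincide in both tuples, an element of $\Phi$ now maps
one to the other. Thus $\Sigma$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $U=\gen A$ be a finitely generated subalgebra of a free completely regular
semigroup, let $e\in U$ be an idempotent and let $Y=c(e)$. By Theorem~\ref{main}, we
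must show that $H_e$ is Takahasi over $U\cap H_e$. Generators involving letters outside
$Y$ do not affect $U\cap H_e$, so we may assume that the alphabet is the finite set $Y$.
We write $U^1=U\cup\{1\}$.

Write $h(e)=vx$ and $e=vxr$, and put $W=t(vx)$. Let $G$ be the vertex group of $\G_Y$ at
$W$, whose underlying set is $H_W$. By Proposition~\ref{groupoid},
$G=\pi_1(\Gamma_Y,W)$. Define
\[
\alpha:H_e\to G,\qquad k\mapsto Wrkvx.
\]
Since $Wr\in R_W\cap L_e$ and $vx\in R_e\cap L_W$, the map $\alpha$ is a bijection by
Green's Lemma. By \eqref{glue}, $k\alpha\circ k'\alpha=Wrk(vxr)k'vx=(kk')\alpha$, so it
is an isomorphism. For $u\in U^1$ we have $Wruvx=(eue)\alpha$. Hence the image of
$U\cap H_e$ is
\[
K=WrU^1vx,
\]
and this group contains its identity $W$.

Let $\A$ be the automaton with states $p,q,s$, with a loop at $p$ for each element of
$A$, and with edges $(p,v,q)$, $(q,x,s)$ and $(s,r,p)$. These three edges subdivide a
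loop labelled by $e\in U$. So $L(p,p)=U^1$, and $L(s,s)=\{1\}\cup rU^1vx$ by
\eqref{subdiv}. Let $\Delta=\Delta(\A,Y)$ and $P=(W,s)$. We claim that
\begin{equation}\label{stallings}
\text{$K$ is the set of labels of the closed admissible walks at $P$.}
\end{equation}
By Lemma~\ref{walks}(i), these labels lie in $WL(s,s)=K$. Conversely, let $u\in U^1$.
Since $ruv\in L(s,q)$, Lemma~\ref{walks}(ii) gives an admissible walk with label
$[W,ruv]$ from $P$ to a vertex supporting $(W\cdot ruv,q)$. By (H3), the tail
$W\cdot ruv$ begins with $x$. So an edge (E1) leads on to $(W\cdot ruvx,s)=P$. The whole
walk has label $[W,ruvx]=Wruvx$, and \eqref{stallings} follows.

Let $\Delta_0$ be the strongly connected component of $P$, with each edge (E2) replaced
by a copy of the path fixed for it in $\Gamma_Y$. The labels define a morphism of pointed
graphs $\Delta_0\to\Gamma_Y$. By \eqref{stallings}, the image of $\pi_1(\Delta_0,P)$ is
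$K$.

By Proposition~\ref{ample}, after passing to the stabilizer of a finite set, there is an
ample group $\Sigma$ of symmetries of level $|Y|-1$ which are adapted to $(\A,Y)$ and fix
$W$. By Lemma~\ref{invariant}, it acts compatibly on $\Delta_0$ and $\Gamma_Y$, fixing the
base points. Apart from finitely many fixed vertices, a vertex of $\Delta_0$ is determined
by a state, a letter and an element of $F^{[|Y|-1]}$, and $\Sigma$ acts only on the last of
these. So $\Sigma$ is ample on the vertices of $\Delta_0$. By Lemma~\ref{fold}, $G$ is
Takahasi over $K$, which completes the proof.
\end{proof}

\section{Periodic points}\label{sec:per}

For an endomorphism $\varphi$ of $S\in\CR$, let $\Per(\varphi)$ be the set of elements
fixed by some positive power of $\varphi$. Following \cite{BGS}, we write $S\in\UE$ if the
ranks of the fixed point subalgebras of the endomorphisms of $S$ have a common finite
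bound. The next result was proved in \cite[Theorem~3.8]{BGS} for completely simple
semigroups and for Clifford semigroups.

\begin{theorem}\label{periodic}
Let $S$ be a finitely generated cryptogroup whose $\gH$-classes are Takahasi groups in
$\UE$, and let $\varphi$ be an endomorphism of $S$. Then $\Per(\varphi)$ is empty or
finitely generated, and the periods of its elements are bounded.
\end{theorem}

\begin{proof}
By Theorem~\ref{positive}, $S\in\Tak(\CR)$. By \cite{GR}, $S$ has finitely many
$\gH$-classes. A completely regular semigroup with finitely many $\gH$-classes, all in
$\UE$, is itself in $\UE$ \cite[Lemma~3.1]{BGS}. Both conclusions hold for every member of
$\Tak(\CR)\cap\UE$, by \cite[Theorem~3.6 and Corollary~3.7]{BGS}.
\end{proof}

We end by showing that the other classes treated above behave differently, although they
satisfy the chain condition. The first example is a semigroup of the kind denoted by
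$L_H(G)$ in \cite{VSS}.

\begin{example}
Let the free group $G$ on $\{a,b\}$ act on the left on $\ZZ$, with $b$ acting as
$n\mapsto n+1$ and $a$ as a permutation whose cycles are finite and of unbounded length.
Let $S=G\cup\ZZ$, where the elements of $\ZZ$ are left zeros and $gn$ is given by the
action. Then $S$ is an orthogroup generated by $a$, $b$ and $0$. Its $\gH$-classes are $G$
and trivial groups. They are Takahasi groups, and they are in $\UE$ by \cite{BH,IT}. The
automorphism $\varphi:s\mapsto asa^{-1}$ acts on $\ZZ$ as $a$ does, so its periods are
unbounded. Consequently $\Per(\varphi)$ is not finitely generated.
\end{example}

\begin{example}
Let $\varphi$ be the endomorphism of the free completely regular semigroup on
$X=\{x,y,z\}$ given by $x\mapsto x$, $y\mapsto yx^{-1}$ and $z\mapsto xz$. Every periodic
point involves $x$. None has content $\{x,y\}$: an element of that content is mapped to one
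with a tail of the form $yx^j$, and each further application of $\varphi$ lowers $j$ by
$1$. Dually, none has content $\{x,z\}$. So $\Per(\varphi)\subseteq\gen x\cup D_X$. It
follows that the elements beginning with $y$ in a finitely generated subalgebra of
$\Per(\varphi)$ have only finitely many heads. But the elements $yx^kz$, for $k\in\ZZ$, are
distinct heads fixed by $\varphi$. Hence $\Per(\varphi)$ is not finitely generated.
\end{example}

\end{document}
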